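# Efficient approximation schemes for geometric maximum coverage, with and without costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaplick, De, Ravsky and Spoerhase showed that local search gives a PTAS, with running time $n^{\mathrm{poly}(1/\varepsilon)}$, for Maximum Coverage on instances with separable exchange graphs. We give a randomized EPTAS under the same hypothesis. We also give a randomized EPTAS for *Budgeted* Maximum Coverage whenever the incidence graph excludes a fixed induced minor. This covers disks, pseudodisks, halfspaces in $\mathbb R^3$, terrain guarding and balls in minor-free metrics. For the first three, the best previous polynomial-time ratio with costs was $1-1/e+c$ for a small constant $c>0$.

## 1. Introduction

In **Maximum Coverage** we are given a set system $(U,\mathcal F)$ and an integer $k$, and we choose at most $k$ sets covering as many elements as possible. In **Budgeted Maximum Coverage** each set has a cost $c(S)>0$, and the total cost must not exceed a budget $B$. Put $n=|U|+|\mathcal F|$. We suppress factors polynomial in the bit length of the input numbers.

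An *exchange graph* for disjoint $A,O\subseteq\mathcal F$ is a graph on $A\cup O$ in which every element covered by both families lies in $S\cap S'$ for some edge $SS'$ with $S\in A$ and $S'\in O$. Fix a subgraph-closed class $\mathcal G$ whose $x$-vertex graphs have balanced separators of size $O(x^{1-\rho})$, where $\rho>0$. A class of instances is **separable** if all disjoint $A,O$ with $|A|=|O|\le k$ have an exchange graph in $\mathcal G$. This is the $f$-separability used in [1], with that paper's standing convention that $f$ is strongly sublinear.

### Previous results

- The main theorem of Chaplick, De, Ravsky and Spoerhase [1] is a PTAS for separable classes with unit costs. Following Mustafa and Ray [2], it enumerates swaps of size $\mathrm{poly}(1/\varepsilon)$, so the exponent of $n$ grows with $1/\varepsilon$. It is still the result listed for these instances by Bhore, Chan and Manurangsi in 2026 [3, Table 2].
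- With costs, [3] obtains the ratio $1-1/e+\Omega(1)$ for a broad class including disks, pseudodisks and halfspaces in $\mathbb R^3$. It also gives an EPTAS for the different problem of maximizing the *volume* covered by fat convex objects.
- For bounded VC-dimension, Badanidiyuru, Kleinberg and Lee [4] compute a $(1-\varepsilon)$-approximation in time $2^{\mathrm{poly}(k/\varepsilon)}n^{O(1)}$. This is improved to $2^{\tilde O(k/\varepsilon)}n^{O(1)}$ in [3]. Both bounds are exponential in $k$.

### New results

Both algorithms below always return a feasible solution, and achieve the stated ratio with probability at least $1/2$.

**Theorem 1.** On every separable class, Maximum Coverage has a randomized $(1-\varepsilon)$-approximation running in time $\varphi(\varepsilon)\,n^{O(1)}$. Here $\varphi$ is computable and the exponent does not depend on $\varepsilon$.

The *incidence graph* is the bipartite membership graph between $U$ and $\mathcal F$. An *induced minor* is obtained by deleting vertices and contracting edges.

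**Theorem 2.** Fix a graph $H$. On set systems whose incidence graph has no induced minor $H$, Budgeted Maximum Coverage has a randomized $(1-\varepsilon)$-approximation running in time $2^{\mathrm{poly}(1/\varepsilon)}n^{O(1)}$.

**Corollary 3.** Theorem 2 applies to the budgeted maximization versions of:

1. covering, hitting and domination for non-piercing regions in the plane, including pseudodisks and $r$-admissible regions;
2. covering and hitting for halfspaces in $\mathbb R^3$;
3. covering vertices by balls of arbitrary radii in edge-weighted $K_h$-minor-free graphs;
4. guarding points on a 1.5-dimensional terrain.

Thus every geometric application in [1] has an EPTAS even with arbitrary costs. The function $\varphi$ in Theorem 1 is very large, and we do not claim the budgeted result for all separable classes.

Both theorems allow weights on elements. Discard unaffordable sets and uncoverable elements, round weights down to multiples of $\varepsilon w_{\max}/|U|$, and replace elements by copies. This preserves both hypotheses (see Lemma 8). We therefore assume unit weights, and that $1/\varepsilon$ is a large integer. A loss of $O(\varepsilon)\mathrm{OPT}$ suffices. Sections 2 and 3 are independent and have separate notation.

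## 2. Proof of Theorem 1

A solution far from optimal admits linearly many disjoint improving swaps of the same shape. We do not search for one of them. Instead, a linear program recombines parts of different candidate swaps. Either its solutions are spread out enough to be rounded by a hypergraph matching theorem, or their concentration reveals part of the hidden swaps.

### 2.1 Preliminaries

We use the following standard facts.

- **(F1)** An $x$-vertex graph in $\mathcal G$ has $O(x)$ edges. For every $\zeta>0$, deleting at most $\zeta x$ suitable vertices leaves components of size bounded in terms of $\zeta$ [5].
- **(F2)** In VC-dimension $d$, under a measure of total mass at most 1, a family whose pairwise symmetric differences exceed $\delta$ has size bounded in terms of $d$ and $\delta$ [6].
- **(F3)** Fix $h$ and $\eta>0$, and let $\Delta$ be large. Suppose a hypergraph has edges of size at most $h$, degrees at most $\Delta$, and no two edges sharing two vertices. Then its edges can be partitioned into at most $(1+\eta)\Delta$ matchings [7].

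By (F1), $K_{t,t}\notin\mathcal G$ for some $t$. If $k<t$, use brute force. Otherwise the VC-dimension is less than $2^{2t}$: a shattered set of that size gives $2t$ sets with all Venn cells nonempty, which forces $K_{t,t}$ in an exchange graph. Hence, by [4], we may assume that $k$ exceeds any prescribed function of $\varepsilon$. We also assume $|\mathcal F|\ge k$.

Choose $\lceil\varepsilon k\rceil$ sets greedily and delete the elements they cover. Every set now has at most $\mathrm{OPT}/(\varepsilon k)$ elements. Give the remaining elements equal weights $w$, scaled so that the largest set has weight 1. For a family $A$ write $w(A)=w(\bigcup A)$. A *solution* is a family of exactly $k$ sets; smaller families can be padded.

It suffices to solve this residual instance with additive error $\varepsilon^2k$. Together with the greedy sets, such a solution covers at least $(1-\varepsilon)\mathrm{OPT}$ original elements. Assign each covered element to one covering set, and keep the $k$ sets with the most assigned elements. This loses at most a further $2\varepsilon$ fraction.

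**Conventions for this section.** Constants, including those in $O(\cdot)$ and $\Omega(\cdot)$, may depend on $\varepsilon$ and the class. They are all computable. *Efficient* means time $O(1)\cdot n^c$ with $c$ independent of $\varepsilon$. To *guess* is to choose at random among $O(1)$ possibilities.

**Lemma 4.** Let $C\ge1$ and $\zeta\in(0,1)$ be constants. Given a family of at most $Ck$ sets, we can efficiently delete elements of weight at most $\zeta k$ so that every member meets only $O(1)$ others.

*Proof.* Delete the elements lying in more than $D=2C/\zeta$ members. Their weight is at most $\zeta k/2$.

We count the remaining intersecting pairs by Clarkson–Shor sampling [8]. Let the family have $N$ members; we may assume $N>6D$. Choose two random disjoint subfamilies, each of size $\min(k,\lfloor N/3\rfloor)$. Suppose $S,S'$ share a remaining element $u$. With probability $\Omega(1)$, they lie in opposite subfamilies and no other chosen set contains $u$. Then $SS'$ must be an edge of the exchange graph. By (F1), there are therefore $O(k)$ intersecting pairs.

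For a sufficiently large constant threshold, at most $\zeta k/2$ members meet more than that many others. Delete all their elements. ∎

The next lemma is a counting version of the exchange argument in [1].

**Lemma 5.** For each constant $\gamma>0$ there is a constant $r$ with the following property. If solutions $A,O$ satisfy $w(O)\ge w(A)+\gamma k$, then there are $\Omega(k)$ pairwise disjoint *swaps* $(A_g,O_g)$, with
$$A_g\subseteq A\setminus O,\qquad O_g\subseteq O\setminus A,\qquad |A_g|=|O_g|\le r,$$
and pairwise disjoint sets $Y_g\subseteq\bigcup O_g\setminus\bigcup A$, such that $w(Y_g)-w(X_g)\ge\gamma/4$. Here $X_g$ is the set of elements lost when $A_g$ is replaced by $O_g$ in $A$.

*Proof.* Take an exchange graph for $A\setminus O$ and $O\setminus A$. Delete at most $\gamma k/2$ vertices so that all components have at most $r_0=O(1)$ vertices. Regard each deleted vertex as another component.

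The *imbalance* of a component is its number of $O$-sets minus its number of $A$-sets. Imbalances lie in $[-r_0,r_0]$ and sum to zero, so they can be ordered with all partial sums in $[-r_0,r_0]$. By pigeonhole, some nonempty collection of at most $2r_0+1$ components has total imbalance zero. Remove it and repeat. This gives at most $k$ balanced groups $(A_g,O_g)$ of size at most $r=r_0(2r_0+1)$.

Assign each element of $\bigcup O\setminus\bigcup A$ to one group covering it. This defines the $Y_g$. The sets $X_g$ are pairwise disjoint. If an element of $X_g$ is covered by $O$, its exchange edge joins different groups, so the element lies in a deleted set. Hence
$$\sum_g\big(w(Y_g)-w(X_g)\big)\ge w(O)-w(A)-\gamma k/2\ge\gamma k/2.$$
Each term is at most $r$, so at least $\gamma k/(4r)$ terms are at least $\gamma/4$. ∎

**Lemma 6.** Let $C,\gamma$ be constants. Given a family $\mathcal N$ with $k\le|\mathcal N|\le Ck$, we can efficiently find, with probability at least $1/2$, a solution within $\gamma k$ of the best solution contained in $\mathcal N$.

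*Proof.* Apply Lemma 4 with $\zeta=\gamma/2$, and run local search on the remaining elements. While the gap is at least $\gamma k/2$, Lemma 5 provides a swap of constant size gaining at least $\gamma/8$.

We use random separation [9]. Mark each set independently with probability $1/2$. With probability $\Omega(1)$, the swap's sets are marked and all other sets meeting them are not. The swap is then a union of components of the intersection graph of the marked sets.

Toggling membership in the solution on different components changes both value and cardinality additively. So dynamic programming finds the best union of components that preserves cardinality. At most $8k/\gamma$ successful trials can occur, and $O(k)$ trials suffice. ∎

### 2.2 The improvement step

**Proposition 7.** Let $\gamma\in(0,1)$ be a constant and $O$ an optimal solution. Given a solution $A$ with $w(A)\le w(O)-\gamma k$, we can efficiently find, with probability $\Omega(1)$, a solution of value $w(A)+\Omega(k)$.

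Values lie in $[0,k]$. So Theorem 1 follows by applying the proposition $O(1)$ times with $\gamma=\varepsilon^2$, always keeping the better solution.

*Proof.* Fix the swaps of Lemma 5, which are unknown to the algorithm, and put $\delta=\gamma/100$. A *pool* is a family $Z\supseteq A$ of $O(k)$ sets. We give a procedure that takes a pool $Z$. For any fixed collection $\Gamma$ of $\Omega(k)$ of the swaps, it returns with probability $\Omega(1)$ one of the following:

- **(a)** a solution of value $w(A)+\Omega(k)$;
- **(b)** a pool $Z'\supseteq Z$ such that $w\big(Y_g\cap(\bigcup Z'\setminus\bigcup Z)\big)\ge\delta/2$ for $\Omega(k)$ swaps in $\Gamma$.

Start with $Z=A$. After outcome (b), continue with $Z'$ and the subcollection of swaps named there. Since $w(Y_g)\le r$, this happens at most $2r/\delta$ times. So the procedure proves the proposition.

**Step 1: localize the swaps (analysis only).** Order $Z$ with $A$ first. The *cell* $P(z)$ consists of the elements whose first covering member is $z$. For a family $\mathcal S$ define
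$$\operatorname{gain}(z,\mathcal S)=w\big(P(z)\cap\textstyle\bigcup\mathcal S\big)-\mathbf 1_{z\in A}\,w(P(z)).$$

Apply Lemma 4 to $Z\cup O$ and call the deleted elements *bad*. The sets $Y_g\cup\bigcup_{a\in A_g}P(a)$ are pairwise disjoint. For small enough $\zeta$, at least half of the swaps in $\Gamma$ have bad weight at most $\delta$ in this set. Keep those swaps.

Let $Z_g$ consist of $A_g$ and all members of $Z$ containing a non-bad element of $\bigcup(A_g\cup O_g)$. Each $Z_g$ has constant size, and each member of $Z$ lies in $O(1)$ of them. Keep $\Omega(k)$ swaps whose $Z_g$ are pairwise disjoint.

Put $\mathcal S_g=O_g\cup((Z_g\cap A)\setminus A_g)$. Then $|\mathcal S_g|=|Z_g\cap A|$, and
$$\sum_{z\in Z_g}\operatorname{gain}(z,\mathcal S_g)+w\big(Y_g\setminus\textstyle\bigcup Z\big)\ge\gamma/4-\delta. \tag{1}$$
Indeed:

- Members of $(Z_g\cap A)\setminus A_g$ have gain zero.
- For $a\in A_g$, every non-bad element of $P(a)\setminus X_g$ is covered by $\mathcal S_g$.
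- Every non-bad element of $Y_g\cap\bigcup Z$ lies in the cell of a member of $Z_g\setminus A$.

**Step 2: guess a shape.** Pass to $\Omega(k)$ swaps with common sizes $m=|Z_g|$ and $s=|\mathcal S_g|$. Write $Z_g=\{z_{g1},\dots,z_{gm}\}$, with the first $s$ members in $A$, and $\mathcal S_g=\{S_{g1},\dots,S_{gs}\}$. Put $\delta'=\delta/(ms)$ and define:

- $J_i=\{j:w(S_{gj}\cap P(z_{gi}))>\delta'\}$;
- $a_i=\operatorname{gain}(z_{gi},\{S_{gj}:j\in J_i\})$, rounded down to a multiple of $\delta'$;
- $b=w(Y_g\setminus\bigcup Z)$, rounded down to a multiple of $\delta$.

These data have $O(1)$ possible values. Keep $\Omega(k)$ swaps on which they agree, and guess them along with $m$ and $s$. By (1),
$$\sum_{i=1}^m(a_i-2s\delta')+b\ge\gamma/4-6\delta. \tag{2}$$

For each cell, use (F2) and a maximal packing to partition $\mathcal F$ into $O(1)$ *types*, so that sets of one type differ on that cell by weight at most $\delta'$.

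As in colour coding [10], each $z\in Z$ chooses a random label. The label consists of an index $i\in[m]$ and a type for each $j\in J_i$. Put $z$ in the *class* $V_i$ if both of the following hold:

- $z\in A$ exactly when $i\le s$;
- fixed representatives of the chosen types have gain at least $a_i-s\delta'$ on $z$.

Then *any* sets of these types have gain at least $a_i-2s\delta'$ on $z$. Add a class $V_0$ of $k$ dummy vertices, with $J_0=[s]$.

For $j\in[s]$, a *$j$-item* consists of a set $S\in\mathcal F$ and one vertex from each class $V_i$ with $j\in J_i$. For each non-dummy vertex $z$ of the item, $S$ must have the type that $z$ chose for $j$, and must satisfy $w(S\cap P(z))>\delta'$. The last inequality holds for fewer than $1/\delta'$ cells. So there are only $O(nk)$ items, and we can list them.

A swap whose labels are all correct yields a *copy*: one vertex in each class, together with one $j$-item on these vertices for each $j$, having set $S_{gj}$. Give different copies different dummy vertices. Each swap is labelled correctly with probability $\Omega(1)$. Thus, with probability $\Omega(1)$, there are at least $2q$ vertex-disjoint copies, for a known integer $q=\Omega(k)$.

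**Step 3: spread out or learn.** Let $T$ be a large constant, fixed in Step 4. Initially nothing is *banned*. For $t=1,\dots,T$, let $U_t$ be the set of unbanned elements outside $\bigcup Z$, and solve the following system.

There are variables $y_v\in[0,1]$ for vertices and $x_e\ge0$ for items, with $x_e=0$ if $e$ contains a banned pair of vertices. Write $x(u)$ for the total mass of the items whose set contains $u$. The constraints are
$$\sum_{v\in V_i}y_v=q\quad\text{for every class},\qquad
\sum_{j\text{-items }e\ni v}x_e=y_v\quad(v\in V_i,\ j\in J_i),$$
$$\sum_{u\in U_t}w(u)\min(1,x(u))\ge(b-\delta)q.$$
This is a linear program after adding a variable for each minimum.

If it is feasible, ban every vertex pair contained in items of total mass more than $1/T$, and every $u\in U_t$ with $x(u)>1/T$. The total item mass is $sq$. Hence, over all $t$, we ban $O(k)$ pairs and elements of weight $O(k)$.

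Suppose some program is infeasible. Any $q$ copies that contain no banned pair, and each have banned weight at most $\delta$ in $Y_g$, would give a feasible solution. So one of the following cases holds, and we guess which.

*Case 1: at least $q/2$ copies have banned weight more than $\delta$ in $Y_g$.* Repeatedly add to the pool a set covering at least $\delta/(2r)$ of banned weight that the pool does not yet cover. This adds $O(k)$ sets. Afterwards each $Y_g$ has at most $\delta/2$ of banned weight outside the pool, since $|O_g|\le r$. This is outcome (b).

*Case 2: at least $q/2$ copies contain a banned pair.* Guess two classes $V_i,V_{i'}$ between which $\Omega(k)$ copies have a banned pair. The graph of banned pairs between these classes has $O(k)$ edges. Delete its vertices of degree above a large constant, destroying at most half of these disjoint copies. Properly colour the remaining edges with $O(1)$ colours, and guess a colour containing the pairs of $\Omega(k)$ copies.

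Replace $V_i,V_{i'}$ by a single class whose vertices are the edges of that colour, with index set $J_i\cup J_{i'}$. Discard items that use an unmatched vertex of these two classes, or two of their vertices not matched to each other. Rename the vertices in the other items. Then $\Omega(k)$ copies survive. Restart Step 3 with a new $q$, a new $T$, and no bans.

Case 2 reduces the number of classes, so it occurs at most $m$ times. A merged vertex *represents* its original vertices, and items still satisfy the type requirements of those original vertices.

**Step 4: round.** Suppose all $T$ programs are feasible, with solutions $(x^t,y^t)$. Regard items from different programs as distinct. Put $\bar x_e=x_e^t/T$ for an item of program $t$, and $\bar y=\frac1T\sum_t y^t$. The equality constraints hold for $(\bar x,\bar y)$, and $\bar x_e\le1/T$.

A vertex pair has mass above $1/T$ in at most one program, and its mass there is at most $s$. So its $\bar x$-mass is at most $(s+1)/T$.

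For an item $e$ of program $t$ with set $S$, let $c_{eu}=1/\max(1,x^t(u))$ if $u\in S\cap U_t$, and $c_{eu}=0$ otherwise. Define
$$\operatorname{val}(e)=\sum_u w(u)c_{eu}\le1,\qquad \operatorname{ov}(e,f)=\sum_u w(u)c_{eu}c_{fu}.$$
The element bans and the last constraint give
$$\sum_e\bar x_ec_{eu}\le2/T,\qquad \sum_e\bar x_e\operatorname{val}(e)\ge(b-\delta)q. \tag{3}$$
By Bonferroni's inequality, the sets of any collection $M$ of items cover, outside $\bigcup Z$, weight at least
$$\sum_{e\in M}\operatorname{val}(e)-\sum_{\{e,f\}\subseteq M}\operatorname{ov}(e,f). \tag{4}$$

Choose constants in this order: $\eta$ small, $\tau$ small, $\Delta$ large with $\Delta$ and $\eta\Delta$ integers, and $T$ large. Discard items containing a vertex with $\bar y_v<\tau$. There are $O(k)$ vertices, so the discarded mass is at most $\eta q$. Sample every other item independently with probability
$$p_e=\frac{\Delta\bar x_e}{\prod_{v\in e}\bar y_v}\le\Xi\,\bar x_e\le 1,\qquad\text{where }\Xi=\Delta\tau^{-m-1}.$$
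The expected sample size is $O(k)$. If the sample is at most a suitable constant times $k$, **the algorithm applies Lemma 6 to $A$ together with the sets of the sampled items.** It remains to show that this family probably contains a better solution.

For the analysis, put each vertex $v$ in a set $W$ independently with probability $\bar y_v$. An item is *active* if it is sampled and all its vertices lie in $W$. For an undiscarded item this has probability $\Delta\bar x_e$. An active $j$-item $e$ is *good* if:

1. it shares at most one vertex with every other sampled item;
2. the sum of $\operatorname{ov}(e,f)$ over the other sampled items $f$ is at most $\eta$;
3. each of its vertices lies in at most $(1+\eta)\Delta$ active $j$-items.

Condition on $e$ being active. The expected number of items violating condition 1 is at most $\Xi(m+1)^2(s+1)/T$. By (3), the sum in condition 2 has expectation at most $2\Xi/T$.

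For condition 3, fix $v\in e$ and count the other active $j$-items $f$ meeting $e$ only in $v$. Each is active with conditional probability $\Delta\bar x_f/\bar y_v$, so the mean is at most $\Delta$. Two such events are independent unless the items share a second vertex. The variance is therefore at most
$$\Delta+\Xi^2m(s+1)/T\le2\Delta.$$
By the inequalities of Markov and Chebyshev, $e$ is good with conditional probability at least $1-\eta$.

By (F3), the good $j$-items split into $(1+3\eta)\Delta$ matchings, some possibly empty. Let $M_j$ be a uniformly random one of them. Every undiscarded $j$-item lies in $M_j$ with probability at least $(1-4\eta)\bar x_e$. In particular, $\mathbb E|M_j|\ge(1-5\eta)q$. So for every class $V_i$ with $j\in J_i$, the expected number of vertices of $W\cap V_i$ missed by $M_j$ is at most $5\eta q$.

Remove from $A$ the members represented in $W$, and add the sets of all items in $M_1,\dots,M_s$. Let $N_i$ count the vertices of the original class $V_i$ represented in $W$. It has mean $q$ and variance at most $q$. We account for the change as follows.

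- A cell not represented in $W$ loses nothing.
- A represented cell of original class $i$ gains at least $a_i-2s\delta'$, unless a required matching misses its vertex. In that event it falls short of this bound by at most 2.
- By (3), (4) and condition 2, the expected gain outside $\bigcup Z$ is at least $(b-\delta-6s\eta)q$.
- We add at most $sN_0$ sets and remove $N_1+\dots+N_s$. Deleting any excess over $k$ loses at most $2s\sqrt q$ in expectation.

By (2), the resulting solution improves on $A$ in expectation by at least
$$\big(\gamma/4-7\delta-10m(m+1)s\eta-6s\eta\big)q-2s\sqrt q\ \ge\ \gamma q/8.$$
The improvement never exceeds $k$, so it is at least $\gamma q/16$ with probability $\Omega(1)$. By Markov's inequality, this remains true if we also require the sample to have size $O(k)$. Lemma 6, with additive error $\gamma q/32$, now gives outcome (a). ∎

## 3. Proof of Theorem 2

We first reduce to an instance in which every element lies in few sets. We then prove a splitting lemma that plays the role of a randomly shifted quadtree, and run a dynamic program over a family of recursive splittings.

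In this section hidden constants depend only on $H$. Logarithms are binary, and $L=\lceil\log n\rceil$.

### 3.1 Structure

The 1-subdivision of $K_h$ contains every $h$-vertex graph as an induced minor. So we may assume that $H$ is this subdivision, with $h\ge4$. Call a graph *$H$-free* if it has no induced minor $H$.

**Separator theorem** (Korhonen and Lokshtanov [11]). There are a constant $C=C(H)\ge1$ and a randomized polynomial-time algorithm that, given an $H$-free graph with $m$ edges, finds at most $C\sqrt m$ vertices whose deletion leaves components with at most two thirds of the vertices each.

The logarithm-free bound in [11] relies on intermediate results of Lee. It is reproved, with a better constant, in [12]; see also [13]. A separator can be verified, so we repeat the algorithm until it succeeds.

**Lemma 8.** Adding a pendant vertex, or an adjacent or nonadjacent twin of a vertex, preserves $H$-freeness.

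*Proof.* Consider an induced-minor model $(X_a)_{a\in V(H)}$ in the enlarged graph. A pendant vertex cannot be a whole branch set, and it can be removed from a larger one.

For twins $v,v'$, the only nontrivial case is $v\in X_a$ and $v'\in X_b$ with $a\ne b$. If $ab\notin E(H)$, both branch sets are singletons and $a,b$ are twins in $H$, which is impossible. Otherwise, by symmetry, $b$ has degree two, with a second neighbour $c$ not adjacent to $a$. Then $v'$ has no neighbour in $X_c$. So some component of $X_b-v'$ is adjacent to $X_c$, and it is also adjacent to $v$. Replacing $X_b$ by that component gives a model using only one twin, a contradiction. ∎

**Lemma 9.** For $s\ge2$, the family $\mathcal F$ has at most $(|E|+1)s^{O(1)}$ distinct traces $S\cap E$ of size at most $s$ on any $E\subseteq U$.

*Proof.* This is a standard sampling argument [8, 14]. On any set of elements, consider the graph of two-element traces. Its 1-subdivision is an induced subgraph of the incidence graph. So it has no $H$-minor, and therefore has linearly many edges. In particular, the VC-dimension is bounded.

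Join two elements of $E$ if they lie in a common trace of size at most $s$. Sample any $E'\subseteq E$ at rate $1/s$. Each joined pair in $E'$ becomes a two-element trace with probability $\Omega(s^{-2})$, so there are $O(s|E'|)$ such pairs. Hence $E$ has an ordering in which each element has $O(s)$ later neighbours. Each nonempty trace being counted lies within its first element and that element's later neighbours. Apply the Sauer–Shelah lemma to each such set. ∎

### 3.2 Reducing the instance

Discard sets of cost more than $B$. By trying all values, assume that $V=\mathrm{OPT}$ is known. Every set has size at most $V$.

**Lemma 10.** For some $\Lambda=(L/\varepsilon)^{O(1/\varepsilon)}$, we can construct polynomially many residual instances in expected polynomial time. Each is obtained by buying some sets, deleting their elements, and deleting further sets and elements. They satisfy:

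1. Each has at most $\Lambda V$ elements, and every element lies in at most $\Lambda$ sets.
2. One of them has a solution $O$ within its remaining budget such that $\sum_{S\in O}|S|\le10V/\varepsilon$, and the coverage of $O$ in it plus the coverage of the bought sets is at least $(1-8\varepsilon)V$.

*Proof.* **Bounding the total size of a solution.** In an optimal solution, assign each covered element to one covering set. Let $O_1$ consist of the fewer than $1/\varepsilon$ sets assigned more than $\varepsilon V$ elements. Let $O_2$ be the rest, and $B'=c(O_2)$. If $O_2$ is empty, buy nothing.

Otherwise, remove sets from $O_2$ in increasing order of assigned elements per unit cost, until cost at least $\varepsilon B'$ is freed. This loses at most $2\varepsilon V$ elements.

The algorithm tries all values $\beta=\varepsilon2^{j-1}c(S)$ with $S\in\mathcal F$ and $0\le j\le L$. One of them lies in $(\varepsilon B'/4,\varepsilon B'/2]$. Among sets of cost at most $\beta$, it buys greedily by new elements per unit cost, until it has spent at least $\beta$ or none of them covers anything new.

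It spends at most $2\beta\le\varepsilon B'$, and so covers at most $V$ elements. Afterwards every set has residual size at most $Vc(S)/\beta$. For cheap sets this follows from the greedy rule, and for the others from $|S|\le V$. The remaining solution $O$ therefore satisfies
$$\sum_{S\in O}|S|\le V/\varepsilon+VB'/\beta\le KV,\qquad K=5/\varepsilon.$$

**Selecting representatives.** Put $\delta=\varepsilon/K$. We perform $1/\varepsilon$ rounds. Let $U_r$ be the union of the sets *selected* before round $r$; initially it is empty. In round $r$, process each nonempty family $\mathcal F_\theta=\{S:\theta/2<|S|\le\theta\}$, where $\theta$ is a power of two.

Sample $U_r$ at rate $\min(1,5\ln n/(\delta\theta))$, and group $\mathcal F_\theta$ by trace on the sample. With constant probability all of the following hold; we check them and resample if necessary.

- Two sets in one group differ in at most $\delta\theta$ elements of $U_r$.
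- Every trace has size $O(L/\delta)$.
- The sample has size $O((1+|U_r|/\theta)L/\delta)$.

By Lemma 9 there are at most $(1+|U_r|/\theta)(L/\varepsilon)^{O(1)}$ groups. Call an element *new* if no set selected so far contains it. For each $\tau\in\{0,\delta\theta,\dots,\theta\}$, do the following, skipping impossible selections.

- **(i)** In each group, select a cheapest set with at least $\tau$ new elements.
- **(ii)** Repeat $\lceil2KV/\theta\rceil$ times: select a cheapest set of $\mathcal F_\theta$ with at least $\tau$ new elements.

The sets selected in round $r$ have total size at most $(V+|U_r|)(L/\varepsilon)^{O(1)}$. So all selected sets together have total size at most $\Lambda_0V$, with $\Lambda_0=(L/\varepsilon)^{O(1/\varepsilon)}$.

In some round, $O$ covers at most $\varepsilon V$ elements of $U_{r+1}\setminus U_r$. For $S\in O\cap\mathcal F_\theta$, let $\tau(S)$ be $|S\setminus U_{r+1}|$ rounded down to a multiple of $\delta\theta$. Throughout that round, $S$ has at least $\tau(S)$ new elements.

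In every group meeting $O$, replace one set $S\in O$ by the group's selection (i) for $\tau(S)$. Replace all other sets $S\in O$ by distinct selections (ii) for $\tau(S)$. There are enough of these, since $|O\cap\mathcal F_\theta|\le2KV/\theta$. No cost increases, and sizes at most double.

Inside $U_r$ we lose at most $\delta\theta$ elements per set, and so at most $2\delta KV$ in total. Outside $U_r$, the new elements of distinct selections are disjoint, so we cover at least $\sum_S\tau(S)$ elements. The loss there is at most $\varepsilon V+2\delta KV$. Altogether we lose at most $5\varepsilon V$.

Keep only the selected sets and their elements. Finally, delete the at most $\varepsilon V$ elements that lie in more than $\Lambda=\Lambda_0/\varepsilon$ selected sets. ∎

From now on $(U,\mathcal F)$ is such a residual instance. We solve every one of them and return the best result.

### 3.3 Random splits

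**Lemma 11.** There is a constant $C_0$ with the following property. Given $\Theta\ge1$ and $R\subseteq U$ with $|R|>C_0\Theta$, we can sample in expected polynomial time a partition $R=Y\sqcup R_1\sqcup R_2$ such that
$$|Y|\le C_0\Theta,\qquad \Theta\le|R_1|,|R_2|\le0.85|R|,$$
and every $S\in\mathcal F$ meets both $R_1$ and $R_2$ with probability at most $|S\cap R|/\Theta$.

*Proof.* Restrict the sets to $R$ and discard empty ones. Call a set *cut* if it meets both parts. Put $M=8C^2\Theta$ and $C_0=80C^2$, so that $|R|>10M$. Given a positive probability vector $\pi$ on the sets, we first find a partition with the required sizes and
$$\sum_{S\text{ cut}}\frac{\pi_S}{|S|}\le\frac1{2\Theta}. \tag{5}$$

Let $\mu_S=\min(|S|,\,M\Theta\pi_S/|S|)$. Then $\sum\mu_S^2\le\sum\mu_S|S|\le M\Theta$. With $z=22n^2$, modify the incidence graph as follows.

- Replace each set $S$ by a clique of $\lceil z\mu_S\rceil$ twins.
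- Replace each element by $z$ nonadjacent twins.
- Attach $8n-1$ leaves to each element copy, forming a star.

The graph is $H$-free by Lemma 8. It has at most $9nz|R|$ vertices, and at most $\frac32z^2M\Theta+11zn^2\le2z^2M\Theta$ edges. We can therefore find a separator with at most $Cz\sqrt{2M\Theta}=zM/2$ vertices.

Let $Y_0$ and $\mathcal X$ be the elements and the sets all of whose copies lie in the separator. Then
$$|Y_0|+\sum_{S\in\mathcal X}\mu_S\le M/2. \tag{6}$$

Delete $Y_0$ and $\mathcal X$ from the incidence graph. A remaining component with $a\ge2$ elements gives at least $z(a-M/2)$ intact stars in a single component of the separated large graph. Hence $8nz(a-M/2)\le6nz|R|$, and $a\le0.8|R|$.

Let $Y$ be the union of $Y_0$ and the sets $S\in\mathcal X$ with $\mu_S=|S|$. By (6), $|Y|\le M/2\le0.05|R|$. Remove $Y$ from the components. Put their element sets into $R_1$ in decreasing order of size until $|R_1|\ge0.15|R|$, and put the rest into $R_2$. Both parts have size between $0.15|R|\ge\Theta$ and $0.85|R|$. Every cut set belongs to $\mathcal X$ and has $\mu_S=M\Theta\pi_S/|S|$. So (6) implies (5).

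Now use multiplicative weights. Start with weight 1 on every set. In each of $N=\lceil4\Theta L\rceil$ rounds, apply the construction to the normalized weights, and multiply the weight of each cut set $S$ by $1+1/|S|$. By (5), if $S$ is cut $t$ times, then
$$2^{t/|S|}\le(1+1/|S|)^t\le n\,e^{N/(2\Theta)}.$$
This gives $t/N\le|S|/\Theta$. Output the partition from a uniformly random round. ∎

If $|R|\le C_0\Theta$, *splitting* will mean deleting all of $R$ and producing no parts.

### 3.4 The dynamic program

For a sufficiently large constant $C_1$, set
$$g=\lceil C_1\varepsilon^{-1}\log(L/\varepsilon)\rceil,\qquad \eta=\varepsilon^2/g,\qquad b=g+1+\lceil L\eta^2/g\rceil.$$

We fix a schedule of *epochs*, with *bases* $i=L,L-b,L-2b,\dots$, as long as $i\ge0$. Their number is $G\le g/\eta^2+1$. Put $\eta'=\eta/G$. The epoch with base $i$ consists of the *stages*
$$j=i+g,\ i+g-1,\ \dots,\ \max(i-b+1,0).$$
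A stage is *fine* if $j\ge i-g$, and *coarse* otherwise. Its accuracy $\eta_*$ is $\eta'$ if it is fine and $\eta$ if it is coarse. Each value of $j$ occurs in at most one coarse stage. The fine stages will separate sets chosen in earlier epochs, so that they do not accumulate in the state of the dynamic program.

Build a tree whose nodes are pairs (region, stage), with root $U$ at the first stage. A node with region $R$ at stage $j$ has two options.

- **Advance.** There is one child, with region $R$, at the next stage. After the last stage the child is *terminal*.
- **Split.** Apply Lemma 11 once, with fresh randomness and $\Theta=2^j/\eta_*$. Delete $Y$. The parts are the children, at the same stage.

Every path has $O(L)$ splits and at most $L+1+Gg$ advances. So the whole tree has $2^{O(L+Gg)}$ nodes.

A set $S$ is *large* at a node with region $R$ if $|S\cap R|\ge2^{-g}|R|$. At most $\Lambda2^g\le4^g$ sets are large at a node. Put
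$$Q=2\big((2g+1)\eta'^{-2}+b\eta^{-2}\big).$$

A *plan* starts at the root and chooses one option at each nonterminal node it reaches. It gives each reached node a *list* of at most $Q$ sets that are large there, with the empty list at the root. It pays $c(S)$ whenever $S$ is in a node's list but not in its parent's list. Its *value* is the number of elements of terminal regions covered by the corresponding lists.

The union of the lists costs at most what the plan pays, and it covers at least the plan's value. We find the best plan within the budget bottom-up, storing the least cost for each triple (node, list, value). Since
$$gQ+Gg=O(L)+\mathrm{poly}(g/\varepsilon),$$
this takes time $2^{\mathrm{poly}(g/\varepsilon)}n^{O(1)}$. For a constant $c$,
$$\mathrm{poly}(g/\varepsilon)\le(\varepsilon^{-1}\log L)^c\le\varepsilon^{-2c}+(\log L)^{2c}\le\varepsilon^{-2c}+O(L).$$
So the running time is $2^{\mathrm{poly}(1/\varepsilon)}n^{O(1)}$.

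### 3.5 A good plan exists

Let $O$ be the solution from Lemma 10. We define a plan from the root down, choosing each node's option before looking at its random split.

At each reached node, some sets of $O$ are *live*. A live set is *listed*, *waiting*, or both. A waiting set has a *nominal size* $\sigma(S)\ge|S\cap R|$ and a *rank* $\lceil\log\sigma(S)\rceil$. Initially all nonempty sets of $O$ are waiting and unlisted, with $\sigma(S)=|S|$. The rules are:

1. On arrival at a node, listed sets that are not large there die. The remaining listed sets form the node's list.
2. On entering an epoch, after rule 1, every listed set starts waiting again, with $\sigma(S)=|S\cap R|$.
3. At stage $j$, split if $|R|>2^{j+g-1}$ (a *forced* split), or if more than $\eta_*^{-2}$ waiting sets have rank $j$. Otherwise advance.
4. At a split, a waiting set meeting both parts dies. Every other live set continues in the parts it meets.
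5. On advancing from stage $j$, waiting sets of rank $j$ stop waiting and become, or remain, listed.

**Invariants.** By rule 3, a region at stage $j$ has size at most $2^{j+g}$, and a region entering the epoch with base $i$ has size at most $2^{i+g}$. It follows by induction that waiting sets at stage $j$ have rank at most $j$. In particular, every live set at a terminal node is listed.

Parts produced at stage $j$ have size at least $2^j$. So a path contains at most $\lambda=5g+1$ splits in any one stage.

Suppose a region $R$ enters the epoch with base $i$ with a nonempty list. Then $|R|\ge2^i$. Indeed, either $R$ was produced at a stage $j>i$, or $R=U$ contains a listed set of size more than $2^i$. By rule 1, each listed set then receives nominal size at least $2^{i-g}$. Therefore **every set restarted by rule 2 stops waiting, or dies, during the fine stages of that epoch.**

**The plan is feasible.** Along a path, at most $Q/2$ sets stop waiting in one epoch. Every set listed at the end of an epoch is one of them. So there are never more than $Q$ listed sets, even before rule 1 is applied.

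An unlisted live set is waiting, so it follows a single path until it is listed or dies. Each set of $O$ is therefore paid for at most once, and the plan pays at most $c(O)$.

**The loss is small.** An element $u\in S\in O$ is counted in the value unless it is deleted in a split, or $S$ dies in a region containing $u$.

A forced split deletes at most $C_02^j/\eta'\le2C_02^{-g}|R|/\eta'$ elements. Rule 1 loses at most $Q2^{-g}|R|$ elements at a node. Every element lies in $O(L+Gg)$ reached nodes. These two kinds of loss therefore total at most
$$2^{-g}\cdot O\big((Q+1/\eta')(L+Gg)\big)\cdot\Lambda V\le\varepsilon V,$$
by the choice of $C_1$.

We charge the other losses to waiting sets. An unforced split at stage $j$ deletes at most $C_02^j/\eta_*$ elements, and there are more than $\eta_*^{-2}$ waiting sets with $\sigma(S)>2^{j-1}$. So a charge of $2C_0\eta_*\sigma(S)$ to each of them pays for the deletion. Also, at any split a waiting set dies with probability at most $\eta_*\sigma(S)/2^j$, losing at most $\sigma(S)$ elements. Both losses are covered in conditional expectation if every split charges every waiting set
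$$O(\eta_*)\,\sigma(S)\cdot\frac{\sigma(S)}{2^j}.$$

A waiting set follows one path, sees at most $\lambda$ splits per stage, and satisfies $\sigma(S)\le2^j$. Summing geometric series, its charge is $O(\lambda\eta')\sigma(S)$ over the fine stages of one epoch, and $O(\lambda\eta)\sigma(S)$ over all coarse stages.

Before it is first listed, a set $S$ is thus charged $O(\lambda(G\eta'+\eta))|S|=O(\lambda\eta)|S|$. Afterwards it waits only during fine stages. The regions entering an epoch are disjoint, so its nominal sizes in them sum to at most $|S|$. Its later charges therefore total $O(G\lambda\eta')|S|=O(\lambda\eta)|S|$.

Since $\lambda\eta=O(\varepsilon^2)$ and $\sum_{S\in O}|S|\le10V/\varepsilon$, the expected loss is $O(\varepsilon V)$. Apply Markov's inequality to the loss and to the running time, stop overlong runs, and rescale $\varepsilon$. This proves Theorem 2. ∎

## 4. Proof of Corollary 3

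The hypothesis of Theorem 2 is symmetric in sets and elements, so covering and hitting are handled together.

Consider a bipartite graph with sides $P,Q$. A *support* on $P'\subseteq P$ is a graph on $P'$ in which $N(q)\cap P'$ is connected, or empty, for every $q\in Q$.

**Lemma 12.** If every $P'\subseteq P$ has a $K_h$-minor-free support, then the bipartite graph excludes the 2-subdivision of $K_h$ as an induced minor.

*Proof.* Suppose there is a model, and let $P'$ be its vertices in $P$. For a connected vertex set $X$ of the model, $T(X)=N[X]\cap P'$ is connected in the support.

Let $X_a$ be the branch set of a vertex $a$ of $K_h$, and let $X_{ab}$ be the union of the two branch sets subdividing $ab$. The sets $T(X_a)$ are pairwise disjoint, and $T(X_{ab})$ meets both $T(X_a)$ and $T(X_b)$. A shortest path between these two sets within $T(X_{ab})$ has its interior in $X_{ab}$ and outside every $T(X_c)$. These paths give a $K_h$-minor of the support, a contradiction. ∎

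**1. Non-piercing regions.** Raman and Ray [15] prove that a planar support exists when $P$ and $Q$ are each a family of connected non-piercing regions in the plane, and adjacency means intersection. Either family may consist of points. Apply Lemma 12.

**2. Halfspaces.** Let $P$ be the points. Without changing incidences, move the boundary planes off the points and perturb the points into general position. Given $P'$, choose a vertex $o$ of its convex hull and join it to all other points. This handles every halfspace containing $o$.

Choose coordinates with $o=0$ and $z>0$ on the other points. A halfspace missing $o$ has the form $ax+by+cz\ge1$. The map $(x,y,z)\mapsto(x/z,y/z,1/z)$ turns it into a lower halfspace.

Start with the planar graph of the lower convex hull of the images. Its vertices in any lower halfspace induce a connected subgraph, because each has a descending path to the minimum of the defining linear function. While some uninserted point lies above a current triangle, insert the point vertically closest to that triangle and join it to the three corners. The other points stay on or above the new triangles. A lower halfspace containing the inserted point contains one of those corners, so connectivity is preserved.

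The resulting support is a planar graph plus one vertex, and so is $K_6$-minor-free. Apply Lemma 12.

**3. Balls in minor-free graphs.** We use the standard Voronoi contraction; compare [16]. Given a vertex set $P'$, assign each vertex to its nearest member of $P'$, breaking ties in a fixed order. Contract the cells, and delete components without a member of $P'$. The result is a minor of the input graph.

Let $p\in P'$ lie in a ball with centre $c$. A vertex $x$ on a shortest $c$–$p$ path is assigned to some $p'$ with $d(c,p')\le d(c,x)+d(x,p)=d(c,p)$. So $p$ is connected to the cell of $c$ through members of the ball. The minor is therefore a support, and Lemma 12 applies.

**4. Terrains.** The *order claim* [17] says that if $a<b<c<d$ lie on a terrain, $a$ sees $c$, and $b$ sees $d$, then $a$ sees $d$.

Place guards and points on a line in terrain order, with a point preceding a guard at the same location. Draw each incidence as a semicircle, above the line if its guard comes first and below otherwise. Two crossing edges $ac,bd$, with $a<b<c<d$, are joined by an edge: by $bc$ if these two have the same location, and by $ad$ otherwise.

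Suppose the 1-subdivision of $K_5$ were an induced minor. Route each edge of $K_5$ through its three branch sets. Independent edges then follow disjoint, mutually nonadjacent paths, so their curves do not meet. This contradicts the Hanani–Tutte theorem. ∎
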